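\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\CLJ}{\textbf{CLJ}}
\newcommand{\CLJe}{\ensuremath{\mathbf{CLJ}^{\sim}}}
\newcommand{\fix}{\mathrm{fix}\,}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\run}{\mathit{run}}
\newcommand{\scons}{\mathit{scons}}
\newcommand{\from}{\mathit{from}}
\newcommand{\Proof}{\noindent\emph{Proof.} }
\newcommand{\QED}{\hfill$\Box$\medskip}

\title{Beyond Loops: Horn Cuts in Coinductive Calculi\\ Capture Exactly the Algebraic Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
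Coinductive logic programming finds the regular infinite derivations of a Horn clause theory. Irregular derivations need lemmas, which enter the coinductive sequent calculus \CLJ{} as cuts and are currently found by heuristics. We determine what Horn lemmas can prove. Once the axiom rule compares fixpoint terms by the trees they denote, a goal is provable with Horn cuts if and only if it has an algebraic derivation, that is, one generated by a first-order recursion scheme. One cut suffices, and it can be computed from the scheme. The change of axiom is necessary: we give a true goal with a regular derivation that no cut, of any complexity, makes provable in \CLJ{}. We obtain a decision procedure, with witnesses and proofs, for all queries to a class of programs that covers the usual stream definitions. Finally, an effective calculus complete for derivations of order $n$ exists precisely when equivalence of order-$n$ schemes is decidable. Hence there is none for $n\ge4$.
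\end{abstract}

\section{Introduction}

A cut lets a proof pass through a lemma that does not occur in its goal. Gentzen showed that first-order logic can do without such lemmas. Coinductive proofs cannot: Komendantskaya, Rozplokhas and Basold~\cite{KRB} proved that cut is not eliminable in their calculus \CLJ{}, even for atomic consequences of one Horn clause. They also translated the loops of coinductive logic programming (CoLP)~\cite{Gupta} into cut-free proofs, and gave heuristics that guess the missing lemmas. A systematic method of lemma synthesis was left for future work.

The power of loop detection is understood exactly. It finds the \emph{regular} derivations, those with finitely many distinct subtrees~\cite{DAZ}. We ask the corresponding questions for lemmas. Which infinite derivations can a lemma fold into a finite proof? How is the lemma obtained? How far can any effective method go?

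For Horn lemmas, which include the forms proposed in~\cite{Fu,KRB}, the answer lies one step above regular trees, at the \emph{algebraic} trees of Courcelle~\cite{Courcelle}. We write \CLJe{} for \CLJ{} with an axiom that identifies atoms denoting the same tree. Proofs in \CLJe{} can be checked mechanically, by S\'enizergues' theorem~\cite{Sen}. Our results are as follows.
\begin{enumerate}
\item A goal has an algebraic derivation if and only if it is provable in \CLJe{} with Horn cuts. The lemma is computable from a scheme for the derivation. For derivations whose terms are finite, this holds in \CLJ{} itself (Theorem~\ref{thm:main}).
\item For infinite terms, no choice of cuts can replace the new axiom (Theorem~\ref{thm:conv}).
\item For programs with a functional input--output discipline, no guessing is needed: every query can be decided, and proved when true (Theorem~\ref{thm:fun}).
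\item Completeness at order $n$ is possible if and only if equivalence of order-$n$ recursion schemes is decidable (Theorem~\ref{thm:limit}).
\end{enumerate}
Three examples show what is involved.

\paragraph{Lemmas Are Nonterminals.}
Take the goal $p(0)$ and the clauses
\[
\kappa_0:\ p(s\,0)\to p(0),\qquad
\kappa_1:\ \forall x.\ p(s(s\,x))\wedge p(x)\to p(s\,x).
\]
The derivation of $p(0)$ contains every $p(s^n0)$, so it is not regular. It is generated from $Z$ by the rules
\[
Z=\kappa_0(A\,0\,Z),\qquad
A\,x\,y=\kappa_1\big(x;\ A\,(s\,x)\,(A\,x\,y),\ y\big).
\]
The nonterminal $A$ turns a derivation $y$ of $p(x)$ into one of $p(s\,x)$, and the required cut is $p(0)\wedge\forall x.\,p(x)\to p(s\,x)$. In general, a nonterminal produces correct derivations only for some arguments. Correctness is an infinite system of equations between infinite trees, and its most general unifier is the lemma.

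\paragraph{Better Lemmas Are Not Always Enough.}
A fixpoint term may keep a counter that has no effect on the tree it denotes. Two such terms may keep independent counters. A \CLJ{} proof that they are bisimilar has to track both, and we show that no finite proof can do so.

\paragraph{From Heuristics to Decisions.}
Consider two definitions of the stream of numerals:
\begin{align*}
&\forall x\,y.\ \from(s\,x,y)\to\from(x,\scons(x,y)),\\
&\forall x\,y.\ \from_2(s(s\,x),y)\to\from_2(x,\scons(x,\scons(s\,x,y))).
\end{align*}
The query $\exists z.\,\from(0,z)\wedge\from_2(0,z)$ needs an irregular witness that satisfies both. Section~\ref{sec:explore} decides all queries of this kind, allowing several outputs and several recursive calls per clause.

\section{Background: Algebraic Trees and Derivations}

We fix a finite first-order signature $\Sigma$ over a base type $\iota$, containing a constant, and finitely many first-order predicates. Terms are simply typed $\lambda$-terms with $\fix$. A term is \emph{simple} if it has no $\fix$. We use the \emph{guarded} terms of~\cite{BKL,KRB}. They are built by abstraction and application from variables, symbols and closed fixpoints. Such a fixpoint has a type of order at most one and the form $\fix x.\lambda\vec y.\,f\,\vec M$, where $f\in\Sigma$ and the $M_i$ are applicative combinations of variables, symbols and further fixpoints of this form. All terms in proofs are guarded.

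Conversion by $\beta$- and $\fix$-steps is written $\equiv$. Reduction is confluent, so $f\,\vec M\equiv g\,\vec N$ with $f,g\in\Sigma$ implies $f=g$ and $\vec M\equiv\vec N$.

Trees may be finite or infinite. A \emph{recursion scheme of order $n$} has finitely many simply typed nonterminals of order at most $n$. Each has one rule $F\,\vec x=t$, where $t$ is an applicative term of base type. Unfolding a term $u$ of base type yields a tree $\tr u$. The scheme is \emph{productive} if the tree of its start term has no undefined node. An \emph{algebraic tree} is a tree without undefined nodes, possibly with variables at its leaves, generated at order at most one.

We rely on the following known facts.
\begin{description}
\item[(F1)] Every algebraic tree has a scheme in \emph{Greibach form}, where each right-hand side starts with a terminal. Algebraic trees are effectively closed under taking subtrees, substitution, and passing from a tree $H\ne x$ to the unique $H'$ without $x$ that satisfies $H'=H[H'/x]$~\cite{Courcelle}.
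\item[(F2)] Equality of algebraic trees is decidable. It reduces to equivalence of deterministic pushdown automata~\cite{Courcelle}, which is decidable~\cite{Sen}.
\item[(F3)] Closed $\lambda Y$-terms of base type over first-order constants generate the same trees as recursion schemes~\cite{SW}. These trees have effectively decidable monadic second-order (MSO) theories~\cite{Ong}. In particular, productivity is decidable.
\end{description}
We allow pairs in $\lambda Y$-terms and schemes. Currying and Beki\'c's rule remove them without raising the order.

Naming each fixpoint by a nonterminal turns a guarded term of type $\iota$, with free variables of type $\iota$, into a Greibach scheme. Conversely, nesting one fixpoint per nonterminal turns a Greibach scheme into a guarded term. So these terms denote exactly the algebraic trees over $\Sigma$. We regard an atom as a tree with a predicate at its root.

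A \emph{program} $P$ is a finite set of clauses
\[
\kappa:\ \forall x_1\dots x_k.\ B_1\wedge\dots\wedge B_m\to H
\]
with simple first-order atoms. We treat the name $\kappa$ as a constructor of type $\iota^k\to\delta^m\to\delta$, for a new base type $\delta$.

\begin{definition}[Derivation]
A \emph{pre-derivation} is a tree of type $\delta$. The \emph{conclusion} of $D=\kappa(\vec t;D_1,\dots,D_m)$ is $C(D)=H[\vec t\,]$. A pre-derivation is a \emph{derivation} if $B_i[\vec t\,]=C(D_i)$ for all $i$ at each of its nodes. It is \emph{of order $n$} if a productive scheme of order $n$ generates it, including the trees $\vec t$. It is \emph{algebraic} if it is of order one.
\end{definition}

A closed guarded atom is \emph{true} if its tree is the conclusion of a derivation. This is membership in the greatest complete Herbrand model~\cite{Lloyd}.

A \emph{Horn lemma} is a formula $\forall\vec x{:}\iota.\ A_1\wedge\dots\wedge A_m\to A$ with guarded atoms and $m\ge0$. Conjunctions of Horn lemmas are legal cut formulae and coinduction hypotheses of \CLJ{}.

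\section{The Calculi \CLJ{} and \CLJe{}; Proof that Cuts Are Not Enough}\label{sec:calc}

A sequent of \CLJ{}~\cite{KRB} has the form $\Gamma_T+\Gamma_A+\Gamma_C\vdash\varphi$. The three contexts hold program clauses and their instances, ordinary assumptions, and coinduction hypotheses. The rules that matter most are
\begin{gather*}
\frac{\varphi'\in\Gamma_T\cup\Gamma_A\qquad\varphi\equiv\varphi'}{\Gamma_T+\Gamma_A+\Gamma_C\vdash\varphi}\ \text{Axiom}
\qquad
\frac{\Gamma_T+\Gamma_A+(\Gamma_C,\varphi)\vdash\varphi}{\Gamma_T+\Gamma_A+\Gamma_C\vdash\varphi}\ \text{Cofix}
\\[1ex]
\frac{(\Gamma_T,\psi)+\Gamma_A+\Gamma_C\vdash\varphi\qquad\Gamma_T+(\Gamma_A,\Gamma_C)+\emptyset\vdash\xi}{(\Gamma_T,\xi\to\psi)+\Gamma_A+\Gamma_C\vdash\varphi}\ {\to}\text{L}_T
\\[1ex]
\frac{\Gamma_T+\Gamma_A+\Gamma_C\vdash\psi\qquad\Gamma_T+(\Gamma_A,\psi)+\Gamma_C\vdash\varphi}{\Gamma_T+\Gamma_A+\Gamma_C\vdash\varphi}\ \text{Cut}
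\end{gather*}
The others are the usual intuitionistic rules: right rules for $\wedge,\forall,\exists,\to$, where the last extends $\Gamma_A$; left rules for $\wedge,\forall$ and structural rules, on both $\Gamma_T$ and $\Gamma_A$; and the left rule for $\to$ on $\Gamma_A$. Quantifiers may range over any simple type. There are no left rules for $\exists$ or $\vee$. We abbreviate $P+\emptyset+\emptyset\vdash G$ to $P\vdash G$.

\begin{definition}[\CLJe]
The calculus \CLJe{} also allows Axiom when $\varphi$ and $\varphi'$ are atoms, their free variables have type $\iota$, and $\tr\varphi=\tr{\varphi'}$.
\end{definition}

By (F2), the new side condition is decidable.

We first turn proofs into programs that generate derivations. A \emph{finite interpretation} assigns a finite set to each type, and a value to each term under each valuation, so that substitution corresponds to updating the valuation.

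\begin{lemma}[Extraction]\label{lem:extract}
Let $G$ be a closed atom and $\pi$ a proof of $P\vdash G$. Let $\approx$ be $\equiv$ if $\pi$ is in \CLJ{}, and equality of trees if $\pi$ is in \CLJe{}. There is a tree $D_\pi$ of clause instances $\kappa(\vec t\,)$, with $\vec t$ closed guarded terms, that is a derivation of $G$ up to $\approx$. Moreover:
\begin{enumerate}
\item[(a)] Replacing the terms in $D_\pi$ by their trees gives a derivation of $G$ generated by a $\lambda Y$-term. Thus both calculi are sound.
\item[(b)] If all cut formulae and coinduction hypotheses of $\pi$ are conjunctions of Horn lemmas, this derivation is algebraic.
\item[(c)] Replacing the terms in $D_\pi$ by their values in a finite interpretation also gives a tree generated by a $\lambda Y$-term.
\end{enumerate}
\end{lemma}

\Proof
Give formulae the types
\[
|\varphi\wedge\psi|=|\varphi|\times|\psi|,\qquad
|\varphi\to\psi|=|\varphi|\to|\psi|,\qquad
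|\forall x{:}\tau.\varphi|=\tau\to|\varphi|,
\]
and give atoms, existential formulae and disjunctions the type $\delta$. Assign expressions to sequents in the usual way. Assumptions are variables. Right rules form pairs and abstractions, and the rule for $\exists$ yields a dummy. Left rules substitute projections and applications for variables, and Cut is substitution. Cofix forms $Y(\lambda h.e)$. For the clause $\kappa$ use $\lambda\vec x.\lambda d.\,\kappa(\vec x;d_1,\dots,d_m)$, where the $d_i$ are the components of $d$, omitting $d$ if $m=0$. Replace any remaining free term variables by closed guarded terms. This gives a closed expression $e_\pi$ of type $\delta$. Terms of the logic occur in it only as arguments, so head reduction merely substitutes them.

For closed $e$ and $\varphi$, define $e\Vdash_n\varphi$ as follows. It always holds if $n=0$, or if $\varphi$ is existential or a disjunction. Otherwise:
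\begin{itemize}
\item $e\Vdash_n A$, for an atom $A$, if $e$ head-reduces to some $\kappa(\vec t;e_1,\dots,e_m)$ with $H[\vec t\,]\approx A$ and $e_i\Vdash_{n-1}B_i[\vec t\,]$ for all $i$;
\item $e\Vdash_n\varphi\wedge\psi$ if the two projections of $e$ realise $\varphi$ and $\psi$ at level $n$;
\item $e\Vdash_n\forall x.\varphi$ if $e\,t\Vdash_n\varphi[t/x]$ for all closed guarded $t$;
\item $e\Vdash_n\xi\to\psi$ if $e'\Vdash_k\xi$ implies $e\,e'\Vdash_k\psi$, for all $e'$ and $1\le k\le n$.
\end{itemize}
This relation is downward closed in $n$, closed under head expansion of $e$, and invariant under $\approx$ in atoms. For formulae of $\Gamma_T$ we use a \emph{strong} version, in which the last item assumes only $e'\Vdash_{k-1}\xi$. It implies the ordinary version. The expression chosen for a clause realises it strongly at every level.

We show by induction on proofs that the following holds for all $n\ge1$ and all closed instances of a sequent. If $\Gamma_T$ is realised strongly at level $n$, $\Gamma_A$ at level $n$, and $\Gamma_C$ at level $n-1$, then the assigned expression realises $\varphi$ at level $n$.

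For ${\to}\text{L}_T$, the assumptions $\Gamma_T,\Gamma_A,\Gamma_C$ are all realised at level $n-1$. The right premise therefore realises $\xi$ at level $n-1$. Strong realisation of $\xi\to\psi$ gives the atom $\psi$ at level $n$, and the left premise applies. For Cofix, $Y(\lambda h.e)$ head-reduces to $e[Y(\lambda h.e)/h]$. Induction on $k\le n$, using the premise, shows that it realises $\varphi$ at level $k$. The remaining rules follow directly from the definition and the closure properties.

Hence $e_\pi\Vdash_nG$ for every $n$. Head reduction is deterministic, so iterating it defines the required tree $D_\pi$.

(a) Read $\fix$ as $Y$. Then $e_\pi$ is a $\lambda Y$-term whose tree is $D_\pi$ with its terms unfolded.

(b) After removing pairs, every $Y$ in $e_\pi$ is at a type of order at most one. Take the $\eta$-long $\beta$-normal form. Every bound variable in it either has base type or is the recursion variable of a $Y$. Name each $Y$-subterm by a nonterminal, adding the base-type variables in scope as parameters. This gives a scheme of order one.

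(c) Translate $e_\pi$ relative to a valuation. An abstraction over a term variable of type $\tau$ becomes a tuple indexed by the finite set for $\tau$. Application to a term becomes the projection selected by its value. The constructor $\kappa(\vec t;-)$ becomes a constant indexed by $\kappa$ and the values of $\vec t$. The translation commutes with head reduction, so it generates the relabelled tree.
\QED

Now let $\Sigma$ consist of a constant $c$, a unary $g$, and a symbol $f$ of arity five. Let $P_{\eq}$ define bisimilarity:
\[
\eq(c,c),\qquad
\forall x\,y.\ \eq(x,y)\to\eq(g\,x,g\,y),\qquad
\forall\vec x\,\vec y.\ \bigwedge_{i=1}^5\eq(x_i,y_i)\to\eq(f\,\vec x,f\,\vec y).
\]

\begin{theorem}[Cuts cannot replace tree equality]\label{thm:conv}
There are closed guarded terms $M,N$ that denote the same regular tree, such that $P_{\eq}\vdash\eq(M,N)$ has a cut-free proof in \CLJe{} and no proof in \CLJ{}.
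\end{theorem}

\Proof
Put
\begin{align*}
K_0&=(\fix h.\lambda x.\,g(h\,x))\,c,& K_1&=\fix z.\,g\,z,\\
A&=\fix a.\lambda x.\,f(a(a\,x),\,x,\,a\,x,\,a\,x,\,K_0),& M&=\fix z.\,f(A\,z,\,z,\,z,\,z,\,K_1),\\
B&=\fix b.\lambda x.\,f(b\,x,\,b\,x,\,b(b\,x),\,x,\,K_0),& N&=\fix z.\,f(z,\,z,\,B\,z,\,z,\,K_1).
\end{align*}
Write $M_i=A^iM$ and $N_j=B^jN$. Let $i^-=\max(i-1,0)$. Let $K(0)=K_1$, and $K(i)=K_0$ for $i>0$. Then
\begin{equation}\label{eq:walk}
M_i\equiv f(M_{i+1},M_{i^-},M_i,M_i,K(i)),\qquad
N_j\equiv f(N_j,N_j,N_{j+1},N_{j^-},K(j)).
\end{equation}
Both $K_0$ and $K_1$ denote $g^\omega$. So every $M_i$ and $N_j$ denotes the tree $T=f(T,T,T,T,g^\omega)$.

In \CLJe{}, apply Cofix and resolve with the clause for $f$, instantiated by $(M,M,M,M,K_1)$ and $(N,N,N,N,K_1)$. Four premises are the coinduction hypothesis. The fifth, $\eq(K_1,K_1)$, follows by another Cofix.

Suppose that $\pi$ is a proof in \CLJ{}. Interpret $\iota$ by $\{0<1\}$ and function types by monotone maps. Interpret $c$ by $0$, $g$ by the identity, and $f$ by the fifth projection. Interpret $\fix$ by the \emph{greatest} fixed point at type $\iota$ and by the \emph{least} fixed point at all other types. Both operators are monotone, so this is a finite interpretation, and convertible terms have equal values. The value of $K_1$ is $1$, and that of $K_0$ is $0$.

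Read a word $w\in\{1,2,3,4\}^*$ as instructions for two counters that start at zero. The letters $1,2$ increment and decrement the first, and $3,4$ the second, with decrement truncated at zero. Let $(i,j)$ be the result. By~\eqref{eq:walk}, confluence and induction on $w$, the node $w$ of $D_\pi$ is an instance $(\vec s,\vec t\,)$ of the clause for $f$ with $f\,\vec s\equiv M_i$ and $f\,\vec t\equiv N_j$. Hence $s_5$ has value $1$ exactly when $i=0$, and $t_5$ has value $1$ exactly when $j=0$.

Consider the tree of Lemma~\ref{lem:extract}(c). A two-counter machine halts if and only if this tree has a finite path from the root, annotated with control states, that follows the machine's instructions and ends in its halting state. The zero tests are read from the labels, so this is an MSO property. Thus the tree has an undecidable MSO theory, contradicting (F3).
\QED

The proof places no bound on the number, shape or type order of the cut formulae.

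\section{Algebraic Derivations as Proofs with One Cut}\label{sec:main}

We need two tools. The first extends circular unification from regular to algebraic trees. Its elimination step is classical, see~\cite{Courcelle,Jancar}. We write substitutions on the right, so $\theta\rho$ applies $\theta$ first.

\begin{lemma}[Algebraic unification]\label{lem:unif}
Let $S,T$ be algebraic trees with variables in a finite set $X$. It is decidable whether some substitution of trees unifies them. If so, one can compute a unifier $\theta$ with algebraic values over $X$, such that $\theta\rho=\rho$ on $X$ for every unifier $\rho$.
\end{lemma}

\Proof
We use induction on $|X|$. If $S=T$, which (F2) decides, take the identity. Otherwise, search for a shortest position at which the labels differ. If neither label is a variable, there is no unifier.

In the remaining case the two subtrees are a variable $x$ and an algebraic tree $H\ne x$. Let $H'$ be as in (F1), and let $\eta=[H'/x]$. Any unifier $\rho$ satisfies $x\rho=H\rho$. Then $x\rho$ and $H'\rho$ both solve the equation $u=H(\rho[x\mapsto u])$. This equation has a unique solution, because $H\ne x$. Hence $\eta\rho=\rho$, and $\rho$ unifies $S\eta$ and $T\eta$.

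These two trees do not contain $x$, so the induction hypothesis applies. If they have no unifier, neither do $S,T$. Otherwise let $\theta'$ be the computed unifier and put $\theta=\eta\theta'$. It unifies $S$ and $T$, and $\theta\rho=\eta\theta'\rho=\eta\rho=\rho$.
\QED

The second tool packs all correctness conditions of a pre-derivation into one equation. We now allow term variables $\vec x$ and \emph{holes} $\vec y$ of type $\delta$. Each hole $y_j$ has a variable $z_j$ ranging over atoms, and we set $C(y_j)=z_j$. With fresh symbols $*$ and $c_m$, define $L(y_j)=R(y_j)=*$ and, for $D=\kappa(\vec t;D_1,\dots,D_m)$,
\begin{align*}
L(D)&=c_m\big(B_1[\vec t\,],\dots,B_m[\vec t\,],\ L(D_1),\dots,L(D_m)\big),\\
R(D)&=c_m\big(C(D_1),\dots,C(D_m),\ R(D_1),\dots,R(D_m)\big).
\end{align*}
Say that $D$ is \emph{valid under} a substitution $\rho$ for $\vec x,\vec z$ if $L(D)\rho=R(D)\rho$. This means that $B_i[\vec t\,]\rho=C(D_i)\rho$ along every edge. In particular, a closed $D$ is a derivation exactly when $L(D)=R(D)$.

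\begin{lemma}[Checking by equality]\label{lem:check}
From a scheme of order $n$ for $D$, one can compute schemes of order $n$ for $C(D)$, $L(D)$ and $R(D)$.
\end{lemma}

\Proof
The triple $(C,L,R)$ of $\kappa(\vec t;\vec D)$ is a fixed first-order expression in $\vec t$ and the triples of $\vec D$. In the scheme, replace $\delta$ by a triple of base types, each $\kappa$ by that expression, and the hole $y_j$ by $(z_j,*,*)$. The map to triples is a strict continuous homomorphism on partial trees, so it commutes with unfolding. Removing the triples leaves the order unchanged.
\QED

\begin{theorem}[Horn cuts capture algebraic derivations]\label{thm:main}
For a program $P$ and a closed guarded atom $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has an algebraic derivation.
\item $P\vdash G$ has a \CLJe{} proof with one Cut and one Cofix, both on the same conjunction of Horn lemmas.
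\item $P\vdash G$ has a \CLJe{} proof whose cut formulae and coinduction hypotheses are all conjunctions of Horn lemmas.
\end{enumerate}
It is decidable whether a given Greibach scheme generates a derivation of $G$. If it does, a proof as in 2 can be computed.

For simple $G$, the equivalence also holds for \CLJ{} without $\fix$, when 1 is restricted to derivations in which all terms are finite.
\end{theorem}

\Proof
Clearly 2 implies 3. By Lemma~\ref{lem:extract}(b), 3 implies 1. Decidability follows from Lemma~\ref{lem:check} and (F2), by testing $L(D)=R(D)$ and $C(D)=\tr G$. It remains to construct the proof from a closed term $u_0$ that generates a derivation $D$ of $G$.

\smallskip\noindent\emph{Step 1: normalising the scheme.}
Take the scheme in Greibach form. By naming clause constructors with new nonterminals, arrange that they occur only at the roots of right-hand sides. Delete each parameter that does not occur in the tree of its nonterminal, together with the corresponding arguments. The parameters that do occur are found by a finite least fixed point computation. Finally, delete nonterminals unreachable from $u_0$.

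Now $\tr{u'}$ is a subtree of $\tr u$ whenever $u'$ is a subterm of $u$. Each nonterminal $A$ with result type $\delta$ has a rule
\begin{equation}\label{eq:rule}
A\,\vec x\,y_1\dots y_l=\kappa(\vec t;\,u_1,\dots,u_m),
\end{equation}
and some instance of $D_A=\tr{A\,\vec x\,\vec y}$ is a subtree of $D$.

\smallskip\noindent\emph{Step 2: the lemmas.}
That instance is a derivation, so $L(D_A)$ and $R(D_A)$ are unifiable. By Lemmas~\ref{lem:check} and~\ref{lem:unif}, we can compute their most general unifier $\theta_A$. Each hole $y_j$ is a child of some node of $D_A$. Hence $z_j\theta_A$ equals an instance of a body atom, and its variables are among $\vec x$. Writing algebraic trees as guarded terms, we obtain a Horn lemma
\[
\varphi_A=\forall\vec x.\ z_1\theta_A\wedge\dots\wedge z_l\theta_A\to C(D_A)\theta_A .
\]
Let $\Phi$ be the conjunction of all $\varphi_A$.

\smallskip\noindent\emph{Step 3: using the lemmas.}
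We claim the following. Let $u$ be a term of type $\delta$ built from nonterminals and holes, and let $\tr u$ be valid under an algebraic substitution $\rho$. Suppose that $\Gamma_A$ contains $\Phi$ and atoms denoting the $z_j\rho$. Then every guarded atom denoting $C(\tr u)\rho$ is provable without Cut or Cofix.

The proof is by induction on $u$. If $u$ is a hole, use Axiom. Otherwise $u=F\,\vec s\,v_1\dots v_r$. Each $\tr{v_j}$ is a subtree of $\tr u$, so it is valid under $\rho$. Define $\rho'$ on the variables of $D_F$ by sending its term parameters to $\tr{\vec s\,}\rho$, and its $j$th atom variable to $C(\tr{v_j})\rho$.

Under $\rho'$, the equation on each edge of $D_F$ becomes the equation on the corresponding edge of $\tr u$ under $\rho$. So $\rho'$ unifies $L(D_F)$ and $R(D_F)$, and therefore $\theta_F\rho'=\rho'$. The instance of $\varphi_F$ by $\rho'$ thus denotes
\[
C(\tr{v_1})\rho\wedge\dots\wedge C(\tr{v_r})\rho\to C(\tr u)\rho .
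\]
Obtain it from $\Phi$ by contraction and the left rules for $\wedge$ and $\forall$. Its premises are provable by induction. The left rule for $\to$ and Axiom finish the claim.

\smallskip\noindent\emph{Step 4: proving the lemmas.}
Apply Cofix to $P\vdash\Phi$, and decompose $\Phi$ with the right rules. For each $A$, we must prove $C(D_A)\theta_A$, with the atoms $z_j\theta_A$ in $\Gamma_A$ and with $\Phi$ in $\Gamma_C$. Instantiate the clause $\kappa$ of~\eqref{eq:rule} by $\tr{\vec t\,}\theta_A$. Its head denotes the current goal, so if $m=0$ we are done.

Otherwise apply ${\to}\text{L}_T$. Its left premise is an Axiom. In its right premise, $\Phi$ has moved to $\Gamma_A$, and the goal is the conjunction of the $B_i[\tr{\vec t\,}]\theta_A$. Since $D_A$ is valid under $\theta_A$, the $i$th conjunct denotes $C(\tr{u_i})\theta_A$, and $\tr{u_i}$ is valid under $\theta_A$. Step 3 proves each conjunct.

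Thus $P\vdash\Phi$. Cut on $\Phi$, and apply Step 3 to $u_0$ to obtain $G$.

\smallskip\noindent\emph{Step 5: finite terms.}
Suppose that all terms in $D$ are finite. By Step 1, every term of type $\iota$ in a rule~\eqref{eq:rule} has an instance in $D$, so it denotes a finite tree. Also, each pair $L(D_A),R(D_A)$ has a unifier $\rho$ with finite values. Since $\theta_A\rho=\rho$, the values of $\theta_A$ are finite. All trees in the proof can therefore be written as first-order terms without $\fix$, and every Axiom compares identical atoms. Conversely, if a proof contains no $\fix$, the terms of $D_\pi$ are substitution instances of simple terms and denote finite trees.
\QED

The theorem covers a query $\exists\vec x.\,A_1\wedge\dots\wedge A_k$ as well. Given algebraic derivations for a closed instance of it, use one start term for each conjunct, and apply the right rules for $\exists$ and $\wedge$ after the cut.

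\begin{example}[Lemmas from schemes]
For the scheme in the introduction, $\theta_A=[p(x)/z]$. This gives $\varphi_A=\forall x.\,p(x)\to p(s\,x)$ and $\varphi_Z=p(0)$.
\end{example}

\begin{example}[Circular unifiers as a special case]
Take the clause $\kappa:\forall x.\,\mathit{stream}(x)\to\mathit{stream}(\scons(0,x))$ and the rule $A\,x=\kappa(x;A\,x)$. Every edge of $D_A$ requires $x=\scons(0,x)$. So $\theta_A$ sends $x$ to $\fix x.\,\scons(0,x)$, and we recover the coinduction hypothesis that~\cite{KRB} obtains from CoLP.
\end{example}

The lemma $\varphi_A$ has one premise for each hole of $A$. In particular, a scheme without parameters of type $\delta$ yields universally quantified atoms, the form sought by the stream heuristic of~\cite{KRB}.

\section{Complete Theory Exploration and Its Limits}\label{sec:explore}

Theorem~\ref{thm:main} gives a complete, if naive, exploration procedure for arbitrary programs. Enumerate Greibach schemes, test each one, and compute the lemma for the first that passes. For the following class, the scheme can be read off the program.

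\begin{definition}[Functional program]
A program is \emph{functional} if the arguments of each predicate $p$ are divided into inputs and outputs, and $p$ has exactly one clause, of the form
\[
\kappa_p:\ \forall\vec x\,\vec y.\ \ q_1(\vec s_1;\vec y_1)\wedge\dots\wedge q_m(\vec s_m;\vec y_m)\to p(\vec x;\vec t\,).
\]
Here $\vec y=\vec y_1\dots\vec y_m$, the variables $\vec x,\vec y$ are pairwise distinct, and no $t_i$ is a variable.
\end{definition}

The inputs $\vec s_j$ may mention any of the $\vec y$, so circular dependencies are allowed. Every example program of~\cite{KRB} is functional, including the two-stream program that their heuristic excludes.

\begin{theorem}[Complete exploration for functional programs]\label{thm:fun}
Given a functional program and a closed query $\exists\vec z{:}\iota.\,A_1\wedge\dots\wedge A_k$ with guarded atoms, it is decidable whether some trees $\vec z$ make all $A_i$ true. If they do, one can compute guarded witnesses and a \CLJe{} proof with one cut.
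\end{theorem}

\Proof
For each predicate $p$, introduce tuples of nonterminals $O_p$ for its outputs and $Y_p=(Y_{p,1},\dots,Y_{p,m})$ for the variables $\vec y$, and a nonterminal $E_p$. Write $r'$ for $r[Y_p\,\vec x/\vec y]$. The rules are
\[
O_p\,\vec x=\vec t\,',\qquad
Y_{p,j}\,\vec x=O_{q_j}\,\vec s_j{}',\qquad
E_p\,\vec x=\kappa_p\big(\vec x,Y_p\,\vec x;\ E_{q_1}\vec s_1{}',\dots,E_{q_m}\vec s_m{}'\big).
\]
Unfolding the head of each rule for $Y$ once gives Greibach form. By inspection, $E_p\,\vec u$ generates a derivation of $p(\vec u;O_p\,\vec u)$ for all trees $\vec u$.

We show that these are the only true atoms. By induction on $d$, we prove that in every true atom $p(\vec u;\vec v)$ the trees $\vec v$ agree with $O_p\,\vec u$ at all positions of length less than $d$. The case $d=0$ is trivial.

For the step, let $\vec w$ be the values of $\vec y$ at the root of a derivation, and put
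\[
\Psi(\vec w)=\big(O_{q_j}\,\vec s_j[\vec u,\vec w]\big)_{j\le m}.
\]
The induction hypothesis, applied to the premises, says that $\vec w$ and $\Psi(\vec w)$ agree to depth $d$. The map $\Psi$ increases the depth of agreement, since each output starts with a constructor. It has the fixed point $Y_p\,\vec u$. Hence $\vec w$ agrees with $Y_p\,\vec u$ to depth $d$. As no $t_i$ is a variable, $\vec v=\vec t\,[\vec u,\vec w]$ agrees with $O_p\,\vec u$ to depth $d+1$.

A conjunct $p(\vec a;\vec b)$ of the query is therefore equivalent to the equations $O_p\,\vec a=\vec b$ between algebraic trees in the variables $\vec z$. Collect all these equations under one fresh symbol and apply Lemma~\ref{lem:unif}. If there is a unifier, replace its remaining variables by a constant. This gives algebraic witnesses. The corresponding instances of $E_p\,\vec a$ generate algebraic derivations of the conjuncts, and Theorem~\ref{thm:main} supplies the proof.
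\QED

One might hope to continue with lemmas and fixpoint terms of higher order. The next result locates the obstacle, independently of any particular calculus.

Call a set of pairs $(P,G)$, with $G$ a closed simple atom, an \emph{effective theory} if it is recursively enumerable and $G$ is true in $P$ for each of its members. The signature may vary with $P$. Any sound calculus with checkable finite proofs defines such a set. It is \emph{complete for order $n$} if it contains every pair in which $G$ has a derivation of order $n$.

\begin{theorem}[The limit of effective calculi]\label{thm:limit}
Let $n\ge1$. An effective theory complete for order $n$ exists if and only if equality of the trees generated by productive schemes of order $n$ is decidable.
\end{theorem}

\Proof
Suppose that equality is decidable. Enumerate programs, goals and schemes of order $n$. Test productivity by (F3), and then use Lemma~\ref{lem:check} to test whether the scheme generates a derivation of the goal. The accepted pairs form the required theory.

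Conversely, take two productive schemes of order $n$, with disjoint nonterminals and start symbols $S_1,S_2$. Encode each applicative term $t$ by a first-order term $\code t$, using a binary symbol $@$ and a constant for each terminal and nonterminal. Variables are encoded by variables. Let $P$ have the following universally closed clauses, one for each rule $F\,\vec x=t$, one for each terminal $a$ of arity $r$, and one more:
\begin{align*}
\kappa_F:\ &\run(\code t,z)\to\run(\code{F\,\vec x},z),\\
\kappa_a:\ &\run(x_1,z_1)\wedge\dots\wedge\run(x_r,z_r)\to\run(\code{a\,\vec x},a\,\vec z),\\
\kappa_*:\ &\run(\code{S_1},z)\wedge\run(\code{S_2},z)\to\mathit{goal}.
\end{align*}
A derivation of $\run(\code{S_i},z)$ must follow the head reductions of $S_i$. By productivity, one exists exactly when $z=\tr{S_i}$. So $\mathit{goal}$ is true if and only if $\tr{S_1}=\tr{S_2}$.

In that case its derivation has order $n$. To see this, identify the base type of the schemes with $\iota$, and set
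\[
\iota^\dagger=\delta,\qquad(\sigma\to\tau)^\dagger=\iota\to\sigma\to\sigma^\dagger\to\tau^\dagger .
\]
The types $\sigma$ and $\sigma^\dagger$ have the same order. Replace each parameter $x$ by three: its code $\hat x$, its value $x$, and $x^\dagger$. Put $\code x=\hat x$ and $(t\,u)^\dagger=t^\dagger\,\code u\,u\,u^\dagger$. Keep the original rules, and add
\begin{align*}
F^\dagger\,\hat x_1\,x_1\,x_1^\dagger\cdots\hat x_k\,x_k\,x_k^\dagger&=\kappa_F(\hat x_1,\dots,\hat x_k,\,t;\ t^\dagger),\\
a^\dagger\,\hat x_1\,x_1\,x_1^\dagger\cdots\hat x_r\,x_r\,x_r^\dagger&=\kappa_a(\hat x_1,\dots,\hat x_r,\,x_1,\dots,x_r;\ x_1^\dagger,\dots,x_r^\dagger).
\end{align*}
The translations commute with substitution. Hence, for each closed term $t$ reached in the evaluation of $S_i$, the term $t^\dagger$ generates the derivation of $\run(\code t,\tr t)$. So $\kappa_*(S_1;S_1^\dagger,S_2^\dagger)$ generates a derivation of $\mathit{goal}$.

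An effective theory complete for order $n$ thus contains $(P,\mathit{goal})$ exactly when the two trees are equal. Equality is then recursively enumerable. So is inequality, by unfolding the schemes. Hence equality is decidable.
\QED

Xiao and Sun~\cite{XS} proved that tree equality is undecidable for productive schemes of order at most four. Therefore \emph{no sound calculus with checkable finite proofs is complete for derivations of order four}, whatever lemmas it admits. At $n=1$, the theorem also explains our use of (F2): any effective calculus complete for algebraic derivations would yield a proof of it.

\section{Conclusions, Related and Future Work}

Regular derivations correspond to loops, and algebraic derivations correspond to Horn cuts. The lemma for a given scheme is determined by unification, so what remains of Horn theory exploration is the search for the scheme. For functional programs that search disappears. The analysis also identifies a limit of \CLJ{} that better lemma discovery cannot remove, and a decidable axiom that removes it.

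The closest earlier results are the translation of CoLP into \CLJ{}~\cite{KRB} and the completeness of loop detection for regular derivations~\cite{DAZ}. Fu et al.~\cite{Fu} introduced Horn lemmas with corecursive evidence, and a heuristic for finding them. Theorem~\ref{thm:main} describes exactly what lemmas of that form can achieve. The indexed argument in Lemma~\ref{lem:extract} follows the reading of coinduction through Nakano's later modality~\cite{Nakano,BKL}. For finite first-order proofs, cuts have been related to tree grammars by Hetzl~\cite{Hetzl}, and to recursion schemes by Afshari, Hetzl and Leigh~\cite{AHL}. The scheme in Theorem~\ref{thm:fun} adapts the known links between logic programs, attribute grammars and recursion schemes~\cite{DM,CFZ}. The two deep decision procedures that we use are those of S\'enizergues~\cite{Sen} and Ong~\cite{Ong}.

Our results leave two questions. First, Theorem~\ref{thm:limit} reduces completeness at orders two and three to the corresponding equivalence problems, which we do not settle here. Second, outside functional programs our complete procedure is an enumeration, and we make no claim about its efficiency. It would be useful to infer schemes directly from finite parts of a resolution tree, perhaps by extending the anti-unification method of~\cite{KRB}.

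\end{document}
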